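\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\A}{\mathbb{A}}
\newcommand{\Sp}{\mathbb{S}^{m}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\en}{\mathfrak{e}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Dirichlet-type energies with arbitrary exponent]
{Dirichlet-type energies with arbitrary exponent:\\ exact infima and the threshold for radial symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
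Let $\A$ and $\A_*$ be spherical annuli in $\R^n$, $n\ge3$, and let
$\E_p[h]=\int_\A\|Dh\|^p|h|^{-p}dx$ for Sobolev homeomorphisms $h$ of $\A$ onto $\A_*$.
Chen and Kalaj computed the infimum of $\E_{n-1}$. We compute it for all
$1\le p\le n-1$, with any radial metric on $\A_*$ and any smooth convex ring in
place of $\A$, and we decide when it is attained. In particular, this answers a
question of Kalaj on the Euclidean Dirichlet energy in $\R^3$.

For $p>n-1$ radial minimizers appear. When $n\ge4$ and $\A$ is thin, we determine
exactly for which $\A_*$ the minimizer is radial. For $p=n$ the condition is that
the ratio of the moduli be at most $\sqrt{(n-1)/(n-3)}$, which closes, for thin
$\A$, a gap left by Iwaniec and Onninen. We show that this criterion is false for
thick $\A$ when $n\ge9$.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}\label{sec-1}

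Throughout, $n\ge3$ and $m=n-1$. We fix two annuli
$\A=\{r<|x|<R\}$ and $\A_*=\{r_*<|y|<R_*\}$ in $\R^n$ with positive finite radii, and put
$$\ell=\log\frac Rr,\qquad L=\log\frac{R_*}{r_*}.$$
The unit sphere $\Sp$ has area $\omega_{n-1}$, and $\|\cdot\|$ is the
Hilbert--Schmidt norm. A mapping $H(|x|)T(x/|x|)$, with $T$ a conformal
automorphism of $\Sp$, is called {\it generalized radial}. It is {\it radial} when
$T$ is the identity.

A {\it convex ring} is a set $\Omega=\Omega_1\setminus\overline{\Omega_0}$, where
$\Omega_0\Subset\Omega_1$ are bounded convex domains with smooth boundaries. Its
width is $d_\Omega=\dist(\partial\Omega_0,\partial\Omega_1)$. Its capacity
$\capa_p(\Omega)$ is the infimum of $\int_\Omega|DU|^pdx$ over all
$U\in\W^{1,p}(\Omega)\cap C(\overline\Omega)$, or equivalently all Lipschitz $U$,
with $U=0$ on $\partial\Omega_0$ and $U=1$ on $\partial\Omega_1$.
Let $\F_p(\Omega,\A_*)$ be the set of homeomorphisms of $\Omega$ onto $\A_*$ of
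class $\W^{1,p}$. For a continuous function $\wp:[r_*,R_*]\to(0,\infty)$ we define
$$\E_{p,\wp}[h]=\int_\Omega\wp^p(|h|)\,\|Dh\|^p\,dx .$$
We write $\E_p$ when $\Omega=\A$ and $\wp(t)=1/t$.

Two exponents have been studied in space. For $p=n-1$, Kalaj \cite{K3} showed that
the minimizers of $\E_p$ are generalized radial when $n=3$, and conjectured the same
for $n\ge4$. Chen and Kalaj \cite[Theorem 1.2]{CK} proved that, for $n\ge4$,
\begin{equation}\label{CK}
\inf\E_{n-1}=\omega_{n-1}\left((n-1)^{\frac{n-1}2}(R-r)+
\frac{Rr\,L^{n-1}}{(n-2)^{n-2}\big(R^{\frac1{n-2}}-r^{\frac1{n-2}}\big)^{n-2}}\right),
\end{equation}
and that generalized radial mappings approach this value in the limit. For the
Euclidean metric $\wp=1$, with $n=3$ and $p=2$, the infimum was left open in
\cite[Appendix]{K3}. It is zero for punctured balls \cite{IOp}.

For $p=n$, Iwaniec and Onninen \cite{IO} proved that the power stretching minimizes
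$\E_n$ if $n=3$, or if $n\ge4$ and $L/\ell<\alpha_n$, where $\alpha_n>1$ solves
$(n-1+\alpha^2)^{\frac{n-2}2}(\alpha^2-1)=\alpha^n$. They also proved that it does
not minimize if $L/\ell>\sqrt{(n-1)/(n-3)}$. For $n=4$ these two constants are
$\sqrt{3/2}$ and $\sqrt3$. Kalaj \cite{Kn} extended their results to other radial
metrics and recorded the precise threshold as an open problem. Planar results for
other exponents are in \cite{Kp,KO}.

Our first theorem extends \eqref{CK} to all smaller exponents, all radial metrics
and all convex rings.

\begin{thm}\label{thm-1}
Let $\Omega$ be a convex ring and $1\le p\le n-1$. Put
$L_\wp=\int_{r_*}^{R_*}\wp(t)dt$ and $\mu_\wp=\min_{[r_*,R_*]}t\wp(t)$. Then
$$\inf_{\F_p(\Omega,\A_*)}\E_{p,\wp}=L_\wp^p\capa_p(\Omega)+
\begin{cases}0,&p<n-1,\\
(n-1)^{\frac{n-1}2}\omega_{n-1}\,\mu_\wp^{n-1}d_\Omega,&p=n-1.\end{cases}$$
The infimum is attained if and only if $n=3$, $p=2$, $t\wp(t)$ is constant and
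$\Omega$ is bounded by concentric spheres.
\end{thm}

Formula \eqref{CK} is the case $p=n-1$, $\Omega=\A$, $\wp(t)=1/t$. The choice
$\wp=1$ answers the question in \cite{K3}.

\begin{cor}
For $n=3$,
$$\inf_{h\in\F_2(\A,\A_*)}\int_\A\|Dh\|^2dx
=4\pi\Big(2r_*^2(R-r)+\frac{Rr(R_*-r_*)^2}{R-r}\Big),$$
and no homeomorphism attains this value.
\end{cor}

We turn to $\E_p$ with $p>n-1$. Let $I=(\log r,\log R)$. There is exactly one pair
consisting of a constant $c_0>0$ and a function $\alpha:\overline I\to(0,\infty)$
such that
\begin{equation}\label{alpha}
e^{(n-p)s}\alpha(s)\big(m+\alpha^2(s)\big)^{\frac{p-2}2}=c_0,
\qquad\int_I\alpha\,ds=L .
\end{equation}
The radial mapping of least energy is
$$h_0(x)=r_*e^{u_0(\log|x|)}\frac x{|x|},\qquad u_0(s)=\int_{\log r}^s\alpha(t)\,dt .$$
For $p=n$ we have $\alpha\equiv L/\ell$, and $h_0$ is the power stretching. We call
$h_0$ {\it the unique minimizer} if it minimizes $\E_p$ in $\F_p(\A,\A_*)$ and every
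minimizer arises from it by orthogonal maps and the inversion
$y\mapsto r_*R_*y/|y|^2$. For $n\ge4$ put
$$\alpha_*=\sqrt{\frac{(n-1)(p-n+1)}{n-3}},\qquad\theta=\frac{p-n+1}{p-2}\in(0,1).$$
The next theorem shows that the nonexistence of minimizers ends exactly at $p=n-1$.
For $p=n$, its first two parts are in \cite{IO}.

\begin{thm}\label{thm-2}
Let $p>n-1$.
\begin{enumerate}
\item If $n=3$, then $h_0$ is the unique minimizer. If $n\ge4$, the same holds when
$L\le\varepsilon\ell/(1+|p-n|\ell)$, where $\varepsilon=\varepsilon(n,p)>0$.
\item If $n\ge4$ and $L>\alpha_*\ell\cosh(2(p-n)\ell)$, then $h_0$ is not a minimizer.
\item If $h_0$ is not a minimizer, then no generalized radial mapping is.
\end{enumerate}
\end{thm}

For thin $\A$ the constant $\alpha_*$ is the right one.

\begin{thm}\label{thm-3}
Let $n\ge4$, $p>n-1$ and
\begin{equation}\label{thin}
\ell\,e^{|p-n|\ell/2}\le\frac\pi{2\sqrt n}\,(1-\theta)^{\frac n{2(n-3)\theta}} .
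\end{equation}
If $L\le\alpha_*\ell$, then $h_0$ is the unique minimizer.
\end{thm}

When $p\le n$ we have $\theta\le1/2$, so the right side of \eqref{thin} is at least
$\pi/(32\sqrt n)$. Theorems \ref{thm-2} and \ref{thm-3} thus give the following.

\begin{cor}\label{cor-2}
Let $n\ge4$ and $\ell\le\pi/(32\sqrt n)$. The power stretching minimizes $\E_n$ if
and only if $L/\ell\le\sqrt{(n-1)/(n-3)}$.
\end{cor}

For $p\ne n$ a short interval of values of $L$ remains. To decide these, put
$$N=m+\alpha^2,\qquad k=\frac{p-2}N,\qquad d\nu=\frac{ds}{Z\alpha},\qquad
Z=\int_I\frac{ds}\alpha ,$$
and define, for $f\in\W^{1,2}(I)$ and $g\in\W^{1,2}_0(I)$,
$$Q(f,g)=\int_I\big(g'^2+mg^2+mf'^2-m(m-2)f^2+k(\alpha g'+mf)^2\big)\,d\nu .$$
This is a part of the second variation of $\E_p$ at $h_0$.

\begin{thm}\label{thm-4}
For $n\ge4$ and $p>n-1$ there is $\ell_0=\ell_0(n,p)>0$ with the following property.
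For each $\ell\le\ell_0$ there is a number $L_c$ with
$\alpha_*\ell\le L_c\le\alpha_*\ell\cosh(2(p-n)\ell)$ such that these statements
are equivalent:
\begin{enumerate}
\item[(a)] $h_0$ is the unique minimizer of $\E_p$;
\item[(b)] some generalized radial mapping minimizes $\E_p$;
\item[(c)] the form $Q$ is nonnegative;
\item[(d)] $L\le L_c$.
\end{enumerate}
\end{thm}

One would expect Corollary \ref{cor-2} to hold for all $\ell$. It does not.

\begin{thm}\label{thm-5}
For $n\ge9$ there are $\beta_n<\sqrt{(n-1)/(n-3)}$ and $\ell_n<\infty$ such that the
power stretching does not minimize $\E_n$ when $\ell\ge\ell_n$ and $L/\ell\ge\beta_n$.
\end{thm}

We do not determine the threshold for thick $\A$, nor the infimum when $p>n-1$ and
$h_0$ is not a minimizer. Whether Corollary \ref{cor-2} holds for all $\ell$ when
$4\le n\le8$ remains open.

\begin{rem}
The degree estimate and the use of conformal maps of $\Sp$ as competitors come from
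\cite{IO,K3,CK}. For Theorems \ref{thm-3} and \ref{thm-4} we replace the pointwise
estimates by free Lagrangians in \cite{IO} with a spectral estimate, based on the
balancing argument of Hersch \cite{He}. Balancing is also combined with the
Poincar\'e inequality in \cite{GLZ}, to prove stability of the M\"obius group. Here
the sharp constant comes from a comparison of two spherical functions
(Lemma \ref{lem-comp}).
\end{rem}

Section \ref{sec-2} collects the tools. We prove Theorem \ref{thm-1} in Section
\ref{sec-3}, Theorems \ref{thm-2} and \ref{thm-3} in Section \ref{sec-4}, and
Theorems \ref{thm-4} and \ref{thm-5} in Sections \ref{sec-5} and \ref{sec-6}.

\section{Preliminary results}\label{sec-2}

\subsection{Degree and capacity}
For $h\in\F_p(\Omega,\A_*)$ we write $S=h/|h|$. Then
$\|Dh\|^2=\big|D|h|\big|^2+|h|^2\|DS\|^2$, and $S$ is an open mapping onto $\Sp$.
Since $h$ is a homeomorphism, $|h|$ tends to $r_*$ at one boundary component of
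$\Omega$ and to $R_*$ at the other.

\begin{lem}\label{lem-deg}
Let $\Sigma=\{x:\dist(x,\Omega_0)=t\}$ with $0<t<d_\Omega$, and suppose that
$S|_\Sigma\in\W^{1,m}(\Sigma)$. Then the tangential derivative satisfies
$\int_\Sigma\|D_\Sigma S\|^m\ge m^{m/2}\omega_{n-1}$. If equality holds, then
$D_\Sigma S$ is a multiple of an isometry at almost every point.
\end{lem}

\begin{proof}
Both $\Sigma\hookrightarrow\Omega$ and $S$ are homotopy equivalences, so $S|_\Sigma$
has degree $\pm1$. Approximating it by smooth maps, uniformly and in $\W^{1,m}$, we
get $\int_\Sigma\det D_\Sigma S=\pm\omega_{n-1}$. The claim follows from the
inequality $\|M\|^m\ge m^{m/2}|\det M|$ and its equality case.
\end{proof}

\begin{thmA}[Lewis \cite{Le}]
Let $1<p<\infty$. The unique extremal function $U_p$ for the $p$-capacity of a convex
ring $\Omega$ is continuous on $\overline\Omega$ and real analytic in $\Omega$.
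Moreover, $DU_p\ne0$ in $\Omega$, and the sets $\overline{\Omega_0}\cup\{U_p<t\}$,
$0<t<1$, are convex.
\end{thmA}

In particular, $U_p$ increases strictly along every ray issuing from a point of $\Omega_0$.

\subsection{Conformal maps of the sphere}
Let $\sigma$ be the rotation invariant {\it probability} measure on $\Sp$. The
operators $\nabla$, $\dv$ and $\Delta$ always act on $\Sp$. Recall that
$\int\xi_1^2d\sigma=\frac1n$ and $\int\xi_1^4d\sigma=\frac3{n(n+2)}$. For $\tau\in\R$ put
$$\lambda_\tau(\xi)=\frac1{\cosh\tau-\xi_1\sinh\tau},\qquad
\Phi_\tau(\xi)=\lambda_\tau(\xi)\,(\xi_1\cosh\tau-\sinh\tau,\xi_2,\dots,\xi_n).$$
Then $\Phi_\tau$ is the flow of $-X$, where $X=\nabla\xi_1=e_1-\xi_1\xi$. It is
conformal with factor $\lambda_\tau$, and every conformal automorphism of $\Sp$ is
some $\Phi_\tau$ composed with orthogonal maps on both sides. We have
\begin{equation}\label{loglam}
\log\lambda_\tau=\tau\xi_1+\tfrac12\tau^2(\xi_1^2-1)+O(\tau^3).
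\end{equation}
The first positive eigenvalue of $-\Delta$ is $m$, and its eigenfunctions are linear.
Pulling this fact back by $\Phi_\tau$ gives
\begin{equation}\label{eig}
\dv(\lambda_\tau^{m-2}\nabla\Phi_\tau)=-m\lambda_\tau^m\Phi_\tau,\qquad
\int\Phi_\tau\lambda_\tau^md\sigma=0,\qquad\int\lambda_\tau^md\sigma=1,
\end{equation}
and, for every $T\in\W^{1,2}(\Sp,\Sp)$,
\begin{equation}\label{poin}
\int\|\nabla T\|^2\lambda_\tau^{m-2}d\sigma\ge m-m\Big|\int T\lambda_\tau^md\sigma\Big|^2 .
\end{equation}

\begin{lem}[cf.\ \cite{He}]\label{lem-bal}
Let $T:\Sp\to\Sp$ be continuous and of nonzero degree. After a rotation of the
variable, $\int T\lambda_\tau^md\sigma=0$ for some $\tau\ge0$.
\end{lem}

\begin{proof}
The map $a\mapsto\int T(\xi)\big(\frac{1-|a|^2}{|\xi-a|^2}\big)^md\sigma$ extends $T$
continuously to the closed unit ball, so it has a zero $a$ with $|a|<1$. If
$a=\tanh(\tau/2)e_1$, the kernel equals $\lambda_\tau^m$.
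\end{proof}

Put $\varphi_q(\tau)=\int\lambda_\tau^qd\sigma$. These smooth even functions are the
spherical functions of hyperbolic $n$-space, so they satisfy (see \cite{Hel})
\begin{equation}\label{ode}
\mathcal L\varphi_q=-q(m-q)\varphi_q,\qquad\text{where }\
\mathcal L\varphi=\frac{(\varphi'\sinh^m\tau)'}{\sinh^m\tau}.
\end{equation}
The substitution $\xi\mapsto\Phi_\tau(\xi)$ gives $\varphi_q=\varphi_{m-q}$. Hence
\begin{equation}\label{phim2}
m\varphi_{m+2}=m\varphi_{-2}=m\big(\cosh^2\tau+\tfrac1n\sinh^2\tau\big)<n\cosh^2\tau .
\end{equation}

\begin{lem}\label{lem-comp}
Let $n\ge4$ and $p>m$. Put $q=\frac{(m-2)p}{p-2}$, $b=2(m-2)\theta$ and
$$v=\varphi_q^{(p-2)/p},\qquad V=1-\theta+\theta\varphi_{m-2}.$$
For $\tau>0$ we have $\varphi_{m-2}<1$, $v\le(\cosh\tau)^{-b/n}$ and $v<V$. Moreover,
$V/v=1+b_1\tau^4+O(\tau^6)$ as $\tau\to0$, with $b_1>0$.
\end{lem}

\begin{proof}
Note that $q=m-2\theta\in(0,m)$ and $\frac{p-2}p\,q(m-q)=b$. By \eqref{ode},
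$\varphi_q$ and $\varphi_{m-2}$ decrease strictly on $[0,\infty)$ from the value $1$.
Therefore
$$-\varphi_q'(\tau)\sinh^m\tau\ge q(m-q)\varphi_q(\tau)\int_0^\tau\sinh^mt\,dt
\ge q(m-q)\varphi_q(\tau)\frac{\sinh^n\tau}{n\cosh\tau}.$$
Thus $(\log v)'\le-\frac bn\tanh\tau$, which gives the bound for $v$. Next,
\eqref{ode} yields
$$\mathcal LV=-b\varphi_{m-2},\qquad
\mathcal Lv=-bv-\frac{2(p-2)}{p^2}\,v\Big(\frac{\varphi_q'}{\varphi_q}\Big)^2 .$$
Consequently,
$$\frac{\big(v^2(V/v)'\sinh^m\tau\big)'}{\sinh^m\tau}
=v\mathcal LV-V\mathcal Lv
=b(1-\theta)v(1-\varphi_{m-2})+\frac{2(p-2)}{p^2}\,Vv\Big(\frac{\varphi_q'}{\varphi_q}\Big)^2 .$$
The right side is positive for $\tau>0$, and near $0$ it is a positive multiple of
$\tau^2$ plus $O(\tau^4)$. Two integrations from $0$ finish the proof.
\end{proof}

\subsection{Cylindrical coordinates}
Let $p>m$ and $h\in\F_p(\A,\A_*)$. We write $h(e^s\xi)=r_*e^{u(s,\xi)}S(s,\xi)$ on
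$I\times\Sp$, where $D$ now stands for $(\partial_s,\nabla)$. After an inversion,
which preserves $\E_p$, we may assume that $u=0$ at $s=\log r$ and $u=L$ at $s=\log R$.
With $\en=|Du|^2+\|DS\|^2$,
$$\E_p[h]=\omega_{n-1}\int_I\int_{\Sp}e^{(n-p)s}\en^{p/2}\,d\sigma\,ds .$$
The sign $\iint$ will mean integration against the probability measure
$\nu\times\sigma$. By \eqref{alpha}, $\E_p[h]-\E_p[h_0]$ is a fixed positive multiple of
$$\J[h]=\frac2p\iint N\Big(\Big(\frac\en N\Big)^{p/2}-1\Big).$$
Put $\bar N=\int N\,d\nu$. Convexity gives
\begin{equation}\label{Jlin}
\J[h]\ge\iint\en-\bar N .
\end{equation}
Since $\alpha\,d\nu=ds/Z$, for almost every $\xi$ we have
\begin{equation}\label{rad}
\int\alpha(u_s-\alpha)\,d\nu=0,\qquad
\int u_s^2\,d\nu=\bar N-m+\int(u_s-\alpha)^2d\nu .
\end{equation}
In particular, $h_0$ has the least energy among radial mappings. Differentiating
\eqref{alpha} gives $(1+k\alpha^2)(\log\alpha)'=p-n$. So $\alpha$ is monotone and
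\begin{equation}\label{osc}
|(\log\alpha)'|\le|p-n| .
\end{equation}
If $B\in\W^{1,2}(I)$ vanishes at some point of $\overline I$, then Wirtinger's
inequality and \eqref{osc} give
\begin{equation}\label{wirt}
\int|B|^2d\nu\le\frac{4\ell^2}{\pi^2}e^{|p-n|\ell}\int|B'|^2d\nu .
\end{equation}

Finally, let $f,g$ be Lipschitz on $I$, with $g=0$ on $\partial I$. Let $h_\tau$ be
the mapping given by
\begin{equation}\label{var}
u_\tau=u_0+\tau g(s)\xi_1,\qquad S_\tau=\Phi_{\tau f(s)}(\xi).
\end{equation}
Its density is
$$\en_\tau=(\alpha+\tau g'\xi_1)^2+\tau^2\big(g^2+f'^2\lambda_{\tau f}^2\big)(1-\xi_1^2)
+m\lambda_{\tau f}^2 .$$
By \eqref{loglam}, $\en_\tau-N=2\tau(\alpha g'+mf)\xi_1+O(\tau^2)$ and
$\int\lambda_\tau^2d\sigma=1-\frac{m-2}n\tau^2+O(\tau^3)$. The integrand of
$\J[h_\tau]$ is $\en_\tau-N+\frac k4(\en_\tau-N)^2+O(\tau^3)$. Hence
\begin{equation}\label{second}
\J[h_\tau]=\frac{\tau^2}nQ(f,g)+O(\tau^3).
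\end{equation}
For $f,g$ smooth on $\overline I$ and small $\tau$, the mapping $h_\tau$ is a
diffeomorphism. By density, $Q\ge0$ whenever $h_0$ is a minimizer.

\section{Proof of Theorem \ref{thm-1}}\label{sec-3}

In this section we put $u=\int_{r_*}^{|h|}\wp(t)dt$, and define a continuous function
$\psi$ on $[0,L_\wp]$ by $\psi(u)=|h|\wp(|h|)$. Then $\min\psi=\mu_\wp$ and
$$\E_{p,\wp}[h]=\int_\Omega\big(|Du|^2+\psi^2(u)\|DS\|^2\big)^{p/2}dx .$$

{\bf Step 1.} The lower bound.
One of $u/L_\wp$ and $1-u/L_\wp$ is admissible for the capacity, so
$\int_\Omega|Du|^p\ge L_\wp^p\capa_p(\Omega)$. This suffices for $p<m$. For $p=m\ge2$ we have
\begin{equation}\label{split}
\E_{m,\wp}[h]\ge\int_\Omega|Du|^mdx+\mu_\wp^m\int_\Omega\|DS\|^mdx .
\end{equation}
The coarea formula for $\dist(\cdot,\Omega_0)$ and Lemma \ref{lem-deg} give the
remaining estimate
\begin{equation}\label{coarea}
\int_\Omega\|DS\|^mdx\ge m^{m/2}\omega_{n-1}d_\Omega .
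\end{equation}

{\bf Step 2.} The upper bound.
A shortest segment joining $\partial\Omega_0$ to $\partial\Omega_1$ is normal to
$\partial\Omega_0$. We may therefore choose coordinates in which $0\in\Omega_0$ and
this segment lies on the positive $x_1$-axis. Then
$\Omega=\{t\xi:r(\xi)<t<R(\xi)\}$ with smooth functions $r(\xi)$ and $R(\xi)$, and
$R(e_1)-r(e_1)=d_\Omega$.

Call $u\in\W^{1,p}(\Omega)\cap C(\overline\Omega)$ a {\it profile} if it increases
strictly from $0$ to $L_\wp$ on each ray. A profile $u$ and $S=\Phi_\tau(x/|x|)$
define a mapping $h^\tau\in\F_p(\Omega,\A_*)$, with
$\|DS(t\xi)\|=\sqrt m\,\lambda_\tau(\xi)/t$. As $\tau\to\infty$, we have
$\lambda_\tau\to0$ locally uniformly off $e_1$, and $\lambda_\tau^m\sigma$ tends to
the unit mass at $e_1$. Hence $\int_\Omega\psi^p(u)\|DS\|^p$ tends to a limit $K(u)$,
where $K(u)=0$ for $p<m$ and
$$K(u)=m^{m/2}\omega_{n-1}\int_{r(e_1)}^{R(e_1)}\psi^m(u(te_1))\,dt\qquad\text{for }p=m .$$
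Outside a narrow cone about the ray through $e_1$, $DS\to0$ uniformly. Inside the
cone, the integral of $|Du|^p$ is small. Minkowski's inequality on the cone therefore gives
\begin{equation}\label{upper}
\inf\E_{p,\wp}\le\limsup_{\tau\to\infty}\E_{p,\wp}[h^\tau]\le\int_\Omega|Du|^pdx+K(u).
\end{equation}

For $1<p<m$ we take $u=L_\wp U_p$, which is a profile by Theorem A. For $p=1$ we take
$u=L_\wp U_q$ and let $q\downarrow1$. Indeed,
$\int|DU_q|\le|\Omega|^{1-1/q}\capa_q(\Omega)^{1/q}$, and testing with Lipschitz
functions shows that $\limsup_{q\downarrow1}\capa_q(\Omega)\le\capa_1(\Omega)$.

Let $p=m$ and $\delta>0$. Choose a Lipschitz profile $\tilde u$ which stays close to a
minimum point of $\psi$ on most of the shortest segment, so that
$K(\tilde u)\le m^{m/2}\omega_{n-1}\mu_\wp^md_\Omega+\delta$. Since $m\ge2$,
logarithmic cutoffs provide Lipschitz functions $\chi_j:\Sp\to[0,1]$ with
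$\chi_j(e_1)=1$, with supports shrinking to $e_1$, and with
$\int|\nabla\chi_j|^md\sigma\to0$. The functions
$$u_j(t\xi)=(1-\chi_j(\xi))L_\wp U_m(t\xi)+\chi_j(\xi)\tilde u(t\xi)$$
are profiles. They satisfy $K(u_j)=K(\tilde u)$ and tend to $L_\wp U_m$ in $\W^{1,m}$.
We insert them in \eqref{upper}, and let $j\to\infty$ and then $\delta\to0$.

{\bf Step 3.} Attainment.
Let $h$ be a minimizer. Since $S$ is open, $DS$ cannot vanish almost everywhere on a
nonempty open set. This excludes $p<m$. If $p=m$, then $u/L_\wp$ is $U_m$ or $1-U_m$,
so $Du\ne0$ everywhere. For $m\ge3$, equality in \eqref{split} would then force $DS=0$.

So $p=m=2$. Equality in \eqref{split} gives $\psi(u)=\mu_\wp$ on a dense set, and
hence $\psi$ is constant. Equality in \eqref{coarea} shows that
$\Omega_1=\{\dist(\cdot,\Omega_0)<d_\Omega\}$ and that $S$ is constant along the
normals of $\partial\Omega_0$. Thus $S=T\circ\pi$, where $\pi$ is the nearest point
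projection onto $\partial\Omega_0$. Let $A_y$ be the shape operator of
$\partial\Omega_0$ at $y$. By Lemma \ref{lem-deg}, $DT(y)(\mathrm{Id}+tA_y)^{-1}$ is
a multiple of an isometry for almost all $(y,t)$. Comparing two values of $t$, we see
that $A_y$ is scalar at almost every $y$ with $DT(y)\ne0$. Such points are dense, so
$\partial\Omega_0$ is totally umbilic, and $\Omega$ is bounded by concentric spheres.

Conversely, in this case we place the origin at the common center. Then $u=L_\wp U_2$
and $S=x/|x|$ give equality throughout Step 1. \qed

\section{Proofs of Theorems \ref{thm-2} and \ref{thm-3}}\label{sec-4}

For small $L$ a pointwise inequality is enough.

\begin{lem}\label{lem-pt}
Let $p>m$. For $a\ge0$, $x\in\R$ and $y\ge0$ put
$$\Psi_a(x,y)=\frac{m+a^2}p\Big(\Big(\frac{x^2+my^2}{m+a^2}\Big)^{p/2}-1\Big)-a(x-a)-(y^m-1).$$
There is $\varepsilon=\varepsilon(n,p)>0$ such that, if $m=2$ or $a\le\varepsilon$,
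then $\Psi_a>0$ except at its zero $(a,1)$.
\end{lem}

\begin{proof}
The first term is at least $\frac12(x^2-a^2)+\frac m2(y^2-1)$, with equality only if
$x^2+my^2=a^2+m$. This settles the case $m=2$.

In general, $\Psi_0(x,y)\ge\frac mp(y^p-1)-(y^m-1)\ge0$, and $(0,1)$ is the only zero
of $\Psi_0$. The Hessian there is $\operatorname{diag}(1,m(p-m))$. So for small $a$
the function $\Psi_a$ is strictly convex in a fixed disk about $(0,1)$, and it
vanishes together with its gradient at $(a,1)$. Outside the disk it is positive for
small $a$ by continuity, because $\Psi_a\to\infty$ at infinity uniformly in $a\in[0,1]$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-2}}
(1) By \eqref{osc},
$$L\ge\max\alpha\int_0^\ell e^{-|p-n|s}ds\ge\frac{\ell\max\alpha}{1+|p-n|\ell}.$$
So Lemma \ref{lem-pt} applies with $a=\alpha(s)$ for every $s$. Define $y\ge0$ by
$my^2=\en-u_s^2$. By \eqref{rad},
$$\tfrac12\J[h]=\iint\Psi_\alpha(u_s,y)+\iint(y^m-1).$$
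Both terms are nonnegative, the second by Lemma \ref{lem-deg}, since
$my^2\ge\|\nabla S\|^2$. If $\J[h]=0$, then $u=u_0$ and $y=1$. Lemma \ref{lem-deg}
then shows that $S_s=0$ and that $\nabla S$ is an isometry almost everywhere. Thus
$S$ is a $1$-Lipschitz map of the compact space $\Sp$ onto itself, and so it is an isometry.

(2) Put $G=1/(\alpha N)$. A direct computation gives
$$Q(1,0)=\frac{m(m-2)}Z\int_I(\alpha_*^2-\alpha^2)\,G\,ds .$$
Suppose that $Q(1,0)\ge0$. The Cauchy--Schwarz inequality gives
$\int_I\alpha G\le\alpha_*\int_IG$. By \eqref{osc}, $|(\log(\alpha/G))'|\le4|p-n|$.
So, for $s,t\in I$,
\begin{align*}
\alpha(s)G(t)+\alpha(t)G(s)
&\le2\sqrt{\alpha(s)G(s)\alpha(t)G(t)}\,\cosh(2(p-n)\ell)\\
&\le\big(\alpha(s)G(s)+\alpha(t)G(t)\big)\cosh(2(p-n)\ell).
\end{align*}
Integration over $I\times I$ yields $L\le\alpha_*\ell\cosh(2(p-n)\ell)$. Under the
hypothesis of (2) we therefore have $Q(1,0)<0$, and $h_0$ is not a minimizer.

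(3) Suppose that a generalized radial mapping is a minimizer. Up to orthogonal maps,
it is given by $u=u(s)$ and $S=\Phi_\tau$. Then $\Phi_\tau$ minimizes
$\int F(\|\nabla T\|^2)d\sigma$ among diffeomorphisms $T$ of $\Sp$, where
$F(z)=\int_Ie^{(n-p)s}(u'^2+z)^{p/2}ds$. Hence
$\dv(F'(m\lambda_\tau^2)\nabla\Phi_\tau)$ is parallel to $\Phi_\tau$. By \eqref{eig},
$F'(m\lambda_\tau^2)\lambda_\tau^{2-m}$ is constant on $\Sp$.

If $\tau\ne0$, then $F'(z)=Cz^{(m-2)/2}$ on an interval, and so for all $z>0$ by
analyticity. This is impossible, as $F'(z)$ grows like $z^{(p-2)/2}$. So $\tau=0$,
the minimizer is radial, and $h_0$ is a minimizer too. \qed

\medskip
The next lemma is the main step towards Theorems \ref{thm-3} and \ref{thm-4}. We use
the notation of Lemma \ref{lem-comp}, and put $N_*=m+\alpha_*^2$. Then
\begin{equation}\label{Nstar}
m=(1-\theta)N_*,\qquad\alpha_*^2=\theta N_*,\qquad\frac{p-2}{N_*}=\frac{m-2}m .
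\end{equation}

\begin{lem}\label{lem-main}
Let $n\ge4$, $p>m$ and
$\ell e^{|p-n|\ell/2}\le\frac\pi{2\sqrt n}(m/\bar N)^{n/b}$. Suppose that
$\J[h]\le0$. After a rotation of $\xi$, there are $s_0\in I$ and $\tau\ge0$ such that
\begin{gather}
\int S(s_0,\xi)\lambda_\tau^md\sigma=0,\qquad\cosh\tau\le(\bar N/m)^{n/b},\label{bal}\\
m+(\bar N-m)\varphi_{m-2}(\tau)\le\bar Nv(\tau).\label{key}
\end{gather}
If $\tau=0$, then $h$ is $h_0$ followed by an orthogonal map.
\end{lem}

\begin{proof}
Put $E(s)=(\int\en^{p/2}d\sigma)^{2/p}$. Jensen's inequality for the measure
$N\,d\nu/\bar N$ and $\J[h]\le0$ give $\int E\,d\nu\le\bar N$. So $E\le\bar N$ on a
set of positive measure. Choose $s_0$ in this set such that $S(s_0,\cdot)$ lies in
$\W^{1,p}(\Sp)$ with derivative $\nabla S(s_0,\cdot)$. Lemma \ref{lem-bal} gives the
first relation in \eqref{bal}. By H\"older's inequality,
\begin{equation}\label{hold}
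\int\en(s,\xi)\lambda_\tau^{m-2}d\sigma\le E(s)v(\tau).
\end{equation}
At $s=s_0$ the left side is at least $m$, by \eqref{poin}. Thus
$m\le\bar Nv(\tau)\le\bar N(\cosh\tau)^{-b/n}$, which completes \eqref{bal}.

We now use this one value of $\tau$ on all the spheres. The function
$B(s)=\int S(s,\xi)\lambda_\tau^md\sigma$ vanishes at $s_0$, and
$|B'|^2\le\varphi_{m+2}\int|S_s|^2\lambda_\tau^{m-2}d\sigma$. By \eqref{wirt},
$$m\int|B|^2d\nu\le\eta\iint|S_s|^2\lambda_\tau^{m-2},\qquad
\eta=\frac{4\ell^2}{\pi^2}e^{|p-n|\ell}\,m\varphi_{m+2}(\tau).$$
Here $\eta<1$ by \eqref{phim2}, \eqref{bal} and the hypothesis on $\ell$. Combining
this with \eqref{hold}, \eqref{poin} and \eqref{rad}, we obtain
\begin{align*}
\bar Nv(\tau)\ge\iint\en\lambda_\tau^{m-2}
\ge{}&m+(\bar N-m)\varphi_{m-2}(\tau)\\
&+\iint\big((u_s-\alpha)^2+(1-\eta)|S_s|^2\big)\lambda_\tau^{m-2}.
\end{align*}
This proves \eqref{key}. If $\tau=0$, equality holds throughout. Then $u=u_0$,
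$S_s=0$, $B=0$, and \eqref{poin} is an equality. So $S=M\xi$ for a matrix $M$, which
is orthogonal because $|S|=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-3}}
The Cauchy--Schwarz inequality gives $ZL\ge\ell^2$. Therefore
$\bar N-m=L/Z\le L^2/\ell^2\le\alpha_*^2$, that is, $m/\bar N\ge1-\theta$. By
\eqref{thin}, Lemma \ref{lem-main} applies to every $h$ with $\J[h]\le0$. Since
$\varphi_{m-2}\le1$, division of \eqref{key} by $\bar N$ gives $V(\tau)\le v(\tau)$.
By Lemma \ref{lem-comp}, $\tau=0$. So $h$ is $h_0$ followed by an orthogonal map. \qed

\section{Proof of Theorem \ref{thm-4}}\label{sec-5}

The proof rests on three lemmas. In all three, $\ell$ is sufficiently small and
\begin{equation}\label{window}
\alpha_*\ell\le L\le\alpha_*\ell(1+\ell).
\end{equation}
The positive constants $c,C$ and those in $O(\cdot)$ depend only on $n$ and $p$. By
\eqref{osc} and \eqref{Nstar}, we have $\alpha=\alpha_*+O(\ell)$ and
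$km=m-2+O(\ell)$ uniformly on $I$.

\begin{lem}\label{lem-jac}
Fix $s_0\in I$. Under the constraint $f(s_0)=1$, the form $Q$ has a minimizer
$(f,g)$, and $f-1$, $f'$, $g$, $g'$ are uniformly $O(\ell)$. Put
$\zeta=k(\alpha g'+mf)$. There is $\kappa=O(\ell)$ such that, for all
$\hat g\in\W_0^{1,2}(I)$ and $\hat f\in\W^{1,2}(I)$,
\begin{equation}\label{EL}
\begin{split}
&\int\big((g'+\alpha\zeta)\hat g'+mg\hat g\big)d\nu=0,\\
&\int\big(f'\hat f'+(\zeta-(m-2)f)\hat f\big)d\nu=\kappa\hat f(s_0).
\end{split}
\end{equation}
\end{lem}

\begin{proof}
Write $f=1+f_1$. By \eqref{wirt}, $Q(f_1,g)\ge\int(f_1'^2+g'^2)d\nu$. Since
$\int\alpha g'd\nu=0$,
$$Q(f,g)=Q(1,0)+2\int(km-m+2)(\alpha g'+mf_1)\,d\nu+Q(f_1,g).$$
So a minimizer exists and satisfies $\int(f'^2+g'^2)d\nu=O(\ell^2)$. In particular,
$f-1$ and $g$ are uniformly $O(\ell)$. Its Euler--Lagrange equations are \eqref{EL},
with $\kappa=\int(\zeta-(m-2)f)d\nu$.

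The first equation says that $(g'/\alpha+\zeta)'=mg/\alpha$. Hence the function
$$g'/\alpha+\zeta-(m-2)=(1/\alpha+k\alpha)g'+O(\ell)$$
has oscillation $O(\ell)$, and its $L^2(\nu)$-norm is $O(\ell)$. It follows that
$g'=O(\ell)$, $\zeta=m-2+O(\ell)$ and $\kappa=O(\ell)$. The second equation says that
$(f'/\alpha)'=(\zeta-(m-2)f)/\alpha$ off $s_0$, with $f'=0$ on $\partial I$. So
$f'=O(\ell)$.
\end{proof}

\begin{lem}\label{lem-mono}
For fixed $I$ and $s_0$, the minimum $Q_{\min}(L)$ in Lemma \ref{lem-jac} is
continuous and strictly decreasing on the interval \eqref{window}. Moreover, $Q\ge0$
if and only if $Q_{\min}(L)\ge0$.
\end{lem}

\begin{proof}
The last statement follows by homogeneity, because $Q\ge0$ on pairs with $f(s_0)=0$.
Let a dot denote differentiation with respect to $\log c_0$. By \eqref{alpha},
$\dot\alpha=\alpha/(1+k\alpha^2)$. So $L$ increases with $c_0$, and
$-C\le\dot k\le-c$. Freeze the minimizer $(f,g)$ belonging to one value of $L$. On
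the whole interval \eqref{window} the integrand of $Q(f,g)$ is $O(\ell)$, and the
logarithmic derivative of the density of $\nu$ is bounded. Hence
$\dot Q(f,g)=m^2\int\dot k\,d\nu+O(\ell)$, which lies between two negative constants.
Given two values of $L$, we use the minimizer for each as a competitor for the other,
and the lemma follows.
\end{proof}

\begin{lem}\label{lem-stab}
If $Q\ge0$, then $h_0$ is the unique minimizer.
\end{lem}

\begin{proof}
Let $\J[h]\le0$, and take $s_0$ and $\tau$ from Lemma \ref{lem-main}. We have to show
that $\tau=0$. Since $\bar N=N_*+O(\ell)$, \eqref{bal} and \eqref{key} give
$\tau\le C$ and $V(\tau)-v(\tau)\le C\ell$. By Lemma \ref{lem-comp}, $\tau$ is as
small as we wish once $\ell$ is small, uniformly in $h$.

Take $f,g,\zeta$ from Lemma \ref{lem-jac} for this $s_0$, and define $u_t,S_t$ by
\eqref{var}. We shall compare $h$ with $h_\tau$. For a function $W$ on $I\times\Sp$
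put $\|W\|_H^2=\iint(|W|^2+\|DW\|^2)$. The trace inequality gives
$\int|W(s_0,\xi)|^2d\sigma\le C\|W\|_H^2$.

\smallskip
{\bf Step 1.} Coercivity.
For $\R^n$-valued $W$ put $M_W=n\iint W\otimes\xi$ and
$Q_0(W)=\iint(\|DW\|^2-m|W|^2)$. Then
\begin{equation}\label{gap}
Q_0(W)\ge c\|W-M_W\xi\|_H^2-C\Big|\int W(s_0,\xi)\,d\sigma\Big|^2 .
\end{equation}
To see this, expand $W(s,\cdot)$ in spherical harmonics. In degree zero, apply
\eqref{wirt} after subtracting the value at $s_0$. In degree one only the
$s$-derivative contributes to $Q_0$, and it controls the deviation of each
coefficient from its $\nu$-mean. In higher degrees the eigenvalues are at least $2n>m$.

After composing $h$ with an orthogonal map, we may assume that $M_S$ is symmetric and
positive semidefinite. By \eqref{Jlin} and \eqref{rad}, $Q_0(S)\le0$. By \eqref{bal},
$|\int S(s_0,\xi)d\sigma|\le C\tau$. Hence $\|S-M_S\xi\|_H\le C\tau$. Since $|S|=1$,
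this gives $\|M_S^2-\mathrm{Id}\|\le C\tau$, and so $\|M_S-\mathrm{Id}\|\le C\tau$.
From now on let
$$W=S-S_\tau,\qquad w=u-u_\tau .$$
Then $\|W\|_H\le C\tau$, and $w$ vanishes on $\partial I\times\Sp$. Also
\begin{equation}\label{unit}
2S_\tau\cdot W+|W|^2=0,
\end{equation}
so $|\xi\cdot W|\le C\tau|W|+|W|^2$. By \eqref{bal}, \eqref{eig} and $f(s_0)=1$, we
have $\int W(s_0,\xi)\lambda_\tau^md\sigma=0$. These facts and $X=e_1-\xi_1\xi$ imply
\begin{equation}\label{small}
\iint|\xi\cdot W|+\Big|\int W(s_0,\xi)d\sigma\Big|
+\Big|\int X\cdot W(s_0,\xi)d\sigma\Big|\le C\tau\|W\|_H .
\end{equation}
The matrix $M_{S_\tau}$ is diagonal, so $M_W$ is symmetric. Therefore
$$\|M_W\|\le C\int|\xi\cdot M_W\xi|\,d\sigma\le C\|W-M_W\xi\|_H+C\tau\|W\|_H .$$
With \eqref{gap} and \eqref{small}, this gives
\begin{equation}\label{coer}
Q_0(W)\ge c\|W\|_H^2 .
\end{equation}

{\bf Step 2.} A gain of fourth order.
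For small $|t|$ define the positive weight
$$\rho_t=\gamma(t)\lambda_t^{m-2}+t(\zeta-m+2)\xi_1,\qquad
\gamma=(V/\varphi_q)^{\frac{p-2}2},$$
and put
$$P(t)=\iint\Big(\rho_t\en_t-\frac{p-2}pN\rho_t^{\frac p{p-2}}-\frac2pN\Big).$$
Young's inequality $\frac2pz^{p/2}\ge\rho z-\frac{p-2}p\rho^{p/(p-2)}$ yields
\begin{equation}\label{young}
\J[h]\ge P(\tau)+\iint\rho_\tau(\en-\en_\tau).
\end{equation}
The function $P$ is smooth, and the reflection $\xi_1\mapsto-\xi_1$ shows that it is
even. Both $\rho_t$ and $(\en_t/N)^{(p-2)/2}$ equal $1+t\zeta\xi_1+O(t^2)$. So Young's
inequality loses only $O(t^4)$ when applied to $h_t$, and \eqref{second} gives
$P(0)=0$ and $P''(0)=\frac2nQ(f,g)\ge0$.

The integrand of $P$ is a smooth function of $t$, $\xi$ and $(\alpha,f,f',g,g')$. The
last vector is within $O(\ell)$ of $(\alpha_*,1,0,0,0)$. For these limiting values we
have $\zeta=m-2$, and by \eqref{Nstar} the function $P$ becomes
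$$P_*(t)=\frac{2N_*}p\Big(\Big(\frac{V(t)}{v(t)}\Big)^{p/2}-1\Big).$$
Thus $P^{(4)}=P_*^{(4)}+O(\ell)$ in a fixed neighborhood of $0$. By Lemma
\ref{lem-comp}, $P_*^{(4)}(0)>0$. Taylor's formula now gives
\begin{equation}\label{quartic}
P(\tau)\ge c\tau^4 .
\end{equation}

{\bf Step 3.} The remainder.
Put $\mu_t=\rho_t\|DS_t\|^2$ and $\delta^2=\|w\|_H^2+\|W\|_H^2$. By \eqref{unit},
\begin{equation}\label{rem}
\iint\rho_\tau(\en-\en_\tau)
=\iint\big(\rho_\tau|Dw|^2+\rho_\tau\|DW\|^2-\mu_\tau|W|^2\big)+2\mathcal R(\tau),
\end{equation}
where, with $w$ and $W$ held fixed,
$$\mathcal R(t)=\iint\big(\rho_tDu_t\cdot Dw+\rho_tDS_t\cdot DW-\mu_tS_t\cdot W\big).$$
We have $\rho_\tau=1+O(\tau)$ and $\mu_\tau=m+O(\tau)$. By \eqref{coer} and
\eqref{wirt}, the integral on the right of \eqref{rem} is at least $c\delta^2$.

By \eqref{eig} and $\int\alpha w_s\,d\nu=0$, for every $t$ we have
$$\gamma(t)\iint\big(\lambda_t^{m-2}\alpha w_s+\lambda_t^{m-2}\nabla\Phi_t\cdot\nabla W
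-m\lambda_t^m\Phi_t\cdot W\big)=0 .$$
The coefficients of $Dw$, $DW$ and $W$ here agree with those of $\mathcal R(t)$ at
$t=0$. For small $t$ they differ from them by $O(\ell)$, together with their first
two $t$-derivatives. Hence $\mathcal R(0)=0$ and $|\mathcal R''(t)|\le C\ell\delta$.

At $t=0$, the $t$-derivatives of $\rho_t$, $u_t$, $S_t$ and $\mu_t$ are
$\zeta\xi_1$, $g\xi_1$, $-fX$ and $m(\zeta+2f)\xi_1$. We integrate by parts on $\Sp$, using
$$\dv(\xi_1\nabla\xi)=X-m\xi_1\xi,\qquad\Delta X=2m\xi_1\xi-2X .$$
The terms containing $\xi_1\xi\cdot W$ cancel. With $\hat g=\int\xi_1w\,d\sigma$ and
$\hat f=\int X\cdot W\,d\sigma$, we are left with
$$\mathcal R'(0)=\int\big((g'+\alpha\zeta)\hat g'+mg\hat g\big)d\nu
-\int\big(f'\hat f'+(\zeta-(m-2)f)\hat f\big)d\nu .$$
By \eqref{EL} and \eqref{small},
$|\mathcal R'(0)|=|\kappa\hat f(s_0)|\le C\ell\tau\delta$. Therefore
$|\mathcal R(\tau)|\le C\ell\tau^2\delta$. Now \eqref{young}, \eqref{quartic} and
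\eqref{rem} give
$$0\ge\J[h]\ge c\tau^4+c\delta^2-C\ell\tau^2\delta .$$
For small $\ell$ this forces $\tau=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-4}}
Clearly (a) implies (b). By Theorem \ref{thm-2}(3) and \eqref{second}, (b) implies (c).
Take $\ell$ so small that \eqref{thin} and the three lemmas hold and
$\cosh(2(p-n)\ell)<1+\ell$. If $L\le\alpha_*\ell$, then (a) holds by Theorem
\ref{thm-3}. If $L>\alpha_*\ell\cosh(2(p-n)\ell)$, then (c) fails by the proof of
Theorem \ref{thm-2}(2). All other values of $L$ satisfy \eqref{window}. So Lemma
\ref{lem-stab} shows that (c) implies (a), and Lemma \ref{lem-mono} shows that (c) is
equivalent to (d), where $L_c$ is the zero of $Q_{\min}$. \qed

\section{Proof of Theorem \ref{thm-5}}\label{sec-6}

Here $p=n$, so $\alpha_*^2=m/(m-2)$. Put $A(a)=(a^2+m)^{n/2}$. In a thick annulus we
can increase the slope $u_s$ on one part and compensate on a much longer part. It is
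then enough to get below the tangent line of $A$.

\begin{lem}\label{lem-tan}
For $n\ge9$ there are $a_1>0$ and a diffeomorphism $T$ of $\Sp$, smoothly isotopic to
the identity, such that
$$\int\big(a_1^2+\|\nabla T\|^2\big)^{n/2}d\sigma<A(\alpha_*)+A'(\alpha_*)(a_1-\alpha_*).$$
\end{lem}

\begin{proof}
Let $Y=\xi_1^2-\frac1n$. Then $\Delta Y=-2nY$ and
$y_2:=\int Y^2d\sigma=\frac{2m}{n^2(n+2)}$. Let $\Theta_\epsilon$ be the flow of
$\Xi=-\frac m{2n}\nabla Y$, and note that $\dv\Xi=mY$. We take
$$T=\Theta_\epsilon\circ\Phi_\tau,\qquad a_1=\alpha_*(1+\delta),$$
where $\epsilon$ and $\delta$ are fixed multiples of $\tau^2$, and $\tau>0$ is small.
Define $y$ by $\|\nabla T\|^2=me^{2y}$, and put $t=m/N_*=\frac{m-2}{m-1}$. After
division by $A(\alpha_*)$, the required inequality reads
$$\mathcal G:=\int\big((1-t)(1+\delta)^2+te^{2y}\big)^{n/2}d\sigma-1-n(1-t)\delta<0 .$$

By \eqref{loglam}, $y=\tau\xi_1+\frac12\tau^2(\xi_1^2-1)+\epsilon Y+O(\tau^3)$. Hence
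$\int y^2d\sigma=\tau^2/n+O(\tau^3)$ and, up to $O(\tau^5)$,
\begin{equation}\label{mom}
\int y^3d\sigma=-\frac{3m\tau^4}{2n(n+2)}+3y_2\tau^2\epsilon,\qquad
\int y^4d\sigma=\frac{3\tau^4}{n(n+2)} .
\end{equation}

By conformal invariance, $\int e^{my}d\sigma$ may be computed with $\Theta_\epsilon$
in place of $T$. Let $(\nabla\Xi)^\circ$ be the trace-free part of the symmetric
tensor $\nabla\Xi$. Expanding the singular values of $\nabla\Theta_\epsilon$, we find
$$\big(\|\nabla\Theta_\epsilon\|^2/m\big)^{m/2}-\det\nabla\Theta_\epsilon
=\epsilon^2\|(\nabla\Xi)^\circ\|^2+O(\epsilon^3).$$
Bochner's formula gives
$\int\|(\nabla\Xi)^\circ\|^2d\sigma=\big(1-\frac{m-1}{2n}-\frac1m\big)m^2y_2$. Thus
\begin{equation}\label{conf}
\int(e^{my}-1)\,d\sigma=\frac{m(m-1)(m+2)}{2n}\,y_2\epsilon^2+O(\epsilon^3).
\end{equation}

Put $F(y)=(1-t+te^{2y})^{n/2}$ and $H(y)=F(y)-1-\frac{nt}m(e^{my}-1)$. With
$z=te^{2y}/(1-t+te^{2y})$ we have $F'=nzF$ and $z'=2z(1-z)$. So
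$$H''-mH'=F''-mF'=n(n-2)Fz(z-t).$$
Since $z(0)=t$ and $(n-2)(1-t)=1$, it follows that
\begin{equation}\label{H}
H(y)=2nt^2\Big(\frac{y^3}6+(3m+2-4t)\frac{y^4}{24}\Big)+O(y^5).
\end{equation}
The integrand of $\mathcal G$ equals $F+\delta(nF-F')+n(1-t)\delta^2+O(\tau^5)$, and
$$nF-F'=n(1-t)+nH-H'+\frac{nt}m(e^{my}-1).$$
Inserting \eqref{mom}, \eqref{conf} and \eqref{H}, we obtain
$$\mathcal G=\frac{t^2(m+2-4t)}{4(n+2)}\tau^4+\big(n(1-t)\delta^2-t^2\tau^2\delta\big)
+y_2\Big(\frac{m^2-4}2\epsilon^2+nt^2\tau^2\epsilon\Big)+O(\tau^5).$$
We choose $\delta=\frac{t^2\tau^2}{2n(1-t)}$ and $\epsilon=-\frac{nt^2\tau^2}{m^2-4}$. Then
$$\mathcal G=\frac{t^2\tau^4}{4(m-1)n(n+2)}
\Big(-m^2+11m-6-\frac{4m(m+1)(m-2)}{(m-1)(m+2)}\Big)+O(\tau^5).$$
For $m\ge8$ we have $-m^2+11m-6\le18$, while the last fraction exceeds
$4m\frac{m-2}{m+2}\ge\frac{96}5$. So $\mathcal G<0$ for small $\tau>0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-5}}
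By Lemma \ref{lem-tan} and continuity, there are $\eta>0$ and
$\beta_n\in(0,\alpha_*)$ such that
$$\int\big(a_1^2+\|\nabla T\|^2\big)^{n/2}d\sigma\le A(a)+A'(a)(a_1-a)-\eta
\qquad\text{for }a\in[\beta_n,\alpha_*].$$
By Theorem \ref{thm-2}(2), we may assume that $a=L/\ell$ lies in this interval.
Divide $I$ into three consecutive intervals of lengths $j$, $1$ and $\ell-j-1$. On
the first, let $u'=a_1$ and $S=T$. On the second, let $u'=a$, and let $S$ follow a
fixed smooth isotopy from $T$ to the identity. On the third, let $S=\xi$ and
$$u'=a-\frac{j(a_1-a)}{\ell-j-1}.$$
When $\ell$ is large compared with $j$, this defines a bi-Lipschitz mapping
$h\in\F_n(\A,\A_*)$. We expand $A$ about $a$ on the third interval. The terms
containing $A'(a)$ cancel, and we get
$$\frac{\E_n[h]-\E_n[h_0]}{\omega_{n-1}}\le-j\eta+C+\frac{Cj^2}{\ell-j-1},$$
with $C$ depending only on $n$. Fix $j$ with $j\eta>C+1$. The right side is then
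negative for all sufficiently large $\ell$. \qed

\end{document}
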